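\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts}
\usepackage{tikz}

\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{9pt}\bigbreak}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\medskip}

\title{Excluding a diwall from a plane digraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky and Seymour proved that a loopless, weakly 2-edge-connected plane digraph containing no subdivision of the
$k\times k$ diwall has dart-width at most $16k^2$. We give a short, self-contained proof, which improves the bound to $28k+8$.
The rows and columns of the diwall are found as level curves of two distance functions, and the second function is designed
so that the columns meet every row in the correct order.
\end{abstract}

\section{Introduction}

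The grid theorem of Robertson and Seymour~\cite{GM5} has the following counterpart for digraphs drawn in the plane, due to
Chudnovsky and Seymour~\cite[3.2]{CS}:

\begin{thm}\label{old}
Let $k\ge2$ be even. Every loopless, weakly 2-edge-connected didrawing either embeds the $k\times k$ diwall or has dart-width at
most $16k^2$.
\end{thm}
(The terms are defined in the next section, and Figure~\ref{fig:wall} shows a diwall.) Informally, small dart-width means that the
drawing can be chopped into half-edges by non-crossing closed curves, each of which passes through few vertices and crosses
the edges in few batches, the edges of a batch all pointing the same way.
Our purpose is to give a short proof of \ref{old}. The proof yields more:

\begin{thm}\label{main}
Let $k\ge2$ be even. Every loopless, weakly 2-edge-connected didrawing either embeds the $k\times k$ diwall or has dart-width at
most $28k+8$.
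\end{thm}
This contains \ref{old}, because $28k+8\le 32k\le 16k^2$ when $k\ge 2$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8,>=stealth]
\foreach \r in {1,...,4}{\foreach \s in {1,...,8}{
  \node[circle,fill,inner sep=1.4pt] (v\r\s) at (\s,-\r) {};}}
\foreach \s/\t in {1/2,2/3,3/4,4/5,5/6,6/7,7/8}{
  \foreach \r in {1,3}{\draw[->] (v\r\s)--(v\r\t);}
  \foreach \r in {2,4}{\draw[->] (v\r\t)--(v\r\s);}}
\foreach \s/\t in {21/11,25/15,14/24,18/28,32/22,36/26,23/33,27/37,41/31,45/35,34/44,38/48}{
  \draw[->] (v\s)--(v\t);}
\end{tikzpicture}
\caption{The $4\times4$ diwall.}\label{fig:wall}
\end{figure}

The proof in~\cite{CS} first treats drawings in which the edge directions alternate a bounded number of times around each vertex.
It finds two crossing families of paths by means of multicuts, and untangles them by a minimal counterexample argument.
It then reduces the general case to this one, by expanding each vertex into a cycle, finding a larger diwall, and recovering a diwall
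after contraction with the help of ``box systems''.

We work with the given drawing throughout, and no path is ever rerouted. Our closed curves are cycles of a directed triangulation, and we
measure them in ``hops''. If a disc with short boundary cannot be split into two such discs, then its boundary has four sides with opposite
sides far apart. Level curves of the distance from the north side give the rows of a diwall. Level curves of the distance from the west
side would give the columns, except that a row might wander back and forth across them. So we change the distance before choosing
the columns: we allow a jump westwards along a row, however far, for the price of two hops. A row then cannot return to a column three
levels behind it. The key point (\ref{jumps}) is that jumps bring the east side no closer.

Several ingredients come from earlier work. Dividing a curve into four sides, to find either a shortcut or two crossing families of paths,
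is the method of Robertson, Seymour and Thomas~\cite{RST} for undirected planar graphs, and is also used in~\cite{CS}.
Our triangulation is the dual of the expanded digraph in~\cite[Section 8]{CS}. The duality between paths of alternating direction and curves
with few alternations, of which \ref{levels} is a form, appears in the work of Ding, Schrijver and Seymour~\cite{DSS}, of Cygan, Marx, Pilipczuk and
Pilipczuk~\cite{CMPP}, and in~\cite{CS}. The proof of \ref{hex} is the usual argument for the game of Hex~\cite{Gale}.
Crossing families are normally put in order by rerouting or by an extremal choice (see~\cite{GST,GSW} and~\cite[6.3]{CS}).
We do not know of an earlier use of jumps for this purpose. The proof of \ref{main} assumes none of these results.

\section{Drawings and dart-width}

Digraphs are finite and may have parallel edges. Their walks, paths and cycles are not assumed to be directed.
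A {\em didrawing} is a digraph drawn tamely, without crossings, in the oriented 2-sphere. It is {\em weakly 2-edge-connected} if its underlying
graph is 2-edge-connected. A digraph {\em embeds} $D$ if it has a subdigraph obtained from a copy of $D$ by replacing edges with directed paths.

For even $k\ge2$, the {\em $k\times k$ diwall} has vertices $v_{i,j}$ for $1\le i\le k$ and $1\le j\le 2k$, and the following edges.
\begin{itemize}
\item For each $i$, the vertices $v_{i,1},\ldots,v_{i,2k}$ form a directed path, in this order if $i$ is odd and in the reverse order if $i$ is even.
\item For $i<k$, a {\em rung} joins $v_{i,j}$ and $v_{i+1,j}$ if $i$ is odd and $j\equiv0,1$, or $i$ is even and $j\equiv 2,3\pmod 4$.
Its head is $v_{i,j}$ if $j\equiv1,2$, and is $v_{i+1,j}$ otherwise.
\end{itemize}
No vertex is in two rungs.

Let $G$ be a loopless didrawing. Its {\em darts} are the pairs $(v,e)$ with $v$ an end of an edge $e$. A simple closed curve $F$ is {\em good} if it
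meets the interior of each edge at most once, crossing it there, and meets each region in the empty set or an open arc. Such a curve partitions
the darts: $(v,e)$ is assigned to the side of $F$ on which $e$ leaves $v$. A {\em change-region} is a region that $F$ enters and leaves through the
interiors of two edges that cross $F$ in opposite directions. The {\em cost} of $F$ is the number of vertices on $F$ plus the number of change-regions.
(The wording in~\cite{CS} does not distinguish an edge from its interior. The distinction is needed, since a curve that cuts off the single dart $(v,e)$
must both contain $v$ and cross $e$. The curves we shall use are those used in~\cite[Section 8]{CS}.)

A {\em carving} of the darts is a tree with all degrees one or three, whose leaves are identified with the darts. Deleting an edge of the tree partitions
the darts into two sets. We say $G$ has {\em dart-width} at most $d$ if there is a carving in which each of these partitions is given by a good curve of cost
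at most $d$.

\section{Hops}

From now on $k\ge2$ is even, and $G$ is a loopless, weakly 2-edge-connected didrawing with at least two vertices. We draw a second digraph $H$, whose
vertices and edges we call {\em nodes} and {\em links}, keeping the words ``vertex'' and ``edge'' for $G$. The nodes are the vertices of $G$ and one point in each
region of $G$. There are two kinds of link:
\begin{itemize}
\item for each edge $e$, a {\em dual link} $e^*$, which crosses $e$ and is directed from the region on the left of $e$ to the region on its right;
\item for each corner of a region $r$ at a vertex $v$, a {\em spoke}, drawn in $r$ and directed from $r$ to $v$.
\end{itemize}
Thus no link has its tail at a vertex. Since $G$ has no cut-edge, each face of $H$ is bounded by a cycle with three links, namely $e^*$ and two spokes at $v$,
for some dart $(v,e)$. We call these faces {\em triangles}, and identify them with the darts.

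A {\em hop} is a walk of $H$ that first follows links backwards and then follows links forwards; either part may be empty. Subwalks and reversals of hops
are hops. The {\em span} of a walk is the least number of hops into which it can be cut. Deleting a closed subwalk does not increase the span.

A node of a cycle $C$ of $H$ is a {\em sink} of $C$ if it is the head of both its links in $C$, and a {\em source} if it is the tail of both. Sinks and sources
alternate around $C$. Let $s(C)$ be the number of sinks. If $C$ can be cut into $m$ hops then $s(C)\le m$, since a sink cannot be in the interior of a hop.
Every cycle $C$ of $H$ is a good curve, and it partitions the darts as it partitions the triangles. Each vertex on $C$ is a sink, and each change-region is a
sink or a source. Hence:

\begin{thm}\label{cost}
Every cycle $C$ of $H$ is a good curve of cost at most $2s(C)$.
\end{thm}

Let $\Delta$ be a closed disc bounded by a cycle $C$ of $H$. The nodes and links in $\Delta$ that do not belong to $C$ are {\em inner}. A walk is {\em inner} if all
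its links are inner, and so are all its nodes except possibly the first and last. We call $\Delta$ {\em wide} if the nodes of $C$ can be partitioned into four
nonempty intervals $N,E,S,W$, in clockwise order around $\Delta$, such that
\begin{itemize}
\item every inner walk between $N$ and $S$ has span more than $k+2$; and
\item every inner walk between $W$ and $E$ has span more than $6k$.
\end{itemize}
The next three sections prove the following. In those sections $\Delta,C,N,E,S,W$ are fixed as above, and we ignore everything outside $\Delta$.

\begin{thm}\label{wide}
If some cycle of $H$ bounds a wide disc, then $G$ embeds the $k\times k$ diwall.
\end{thm}

\section{Level curves}

A {\em traverse} from $W$ to $E$ is a path from $W$ to $E$ whose internal nodes are inner vertices, and which is made of edges of $G$, except that it may begin or
end with a spoke. It is {\em eastbound} if all its edges are directed towards $E$, and {\em westbound} if they are all directed towards $W$. The {\em shadow} of a
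traverse, or of a subpath of one, consists of its inner vertices and the heads of the links dual to its edges.
For a set $X$ of inner nodes, let $\partial X$ be the set of links with both ends inner and exactly one end in $X$.

\begin{thm}\label{hex}
Let $X$ be a set of inner nodes that contains every inner neighbour of $N$ and no inner neighbour of $S$. Then there is a traverse from $W$ to $E$ such that
\begin{itemize}
\item each of its internal vertices is the head of a link in $\partial X$; and
\item for each of its edges $e$, the link $e^*$ is in $\partial X$, and its end in $X$ is on the left as we travel from $W$ to $E$.
\end{itemize}
\end{thm}
\Proof
Colour $N\cup X$ black and all other nodes white, and call a link {\em mixed} if its ends have different colours. Exactly two links of $C$ are mixed, one between $W$
and $N$ and one between $N$ and $E$. Every triangle has zero or two mixed links. So we can enter $\Delta$ across the first of these two links and pass from triangle to
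triangle, always crossing a mixed link with its black end on our left, until we leave across the second.

No link joins $N$ and $S$, so no mixed link has its white end in $S$. Hence we cross consecutively some links $h_0,\ldots,h_m$ such that the white end $p$ of $h_0$ is
in $W$, the white end $q$ of $h_m$ is in $E$, and the other white ends are inner. No link joins $W$ and $E$, so $m\ge2$. All inner neighbours of $N$ are black, so
$h_1,\ldots,h_{m-1}\in\partial X$. Apart from $p$ in the first triangle and $q$ in the last, every node of the $m$ triangles between $h_0$ and $h_m$ is an end of one
of $h_1,\ldots,h_{m-1}$.

Let $u_t$ be the unique vertex of $G$ in the triangle between $h_{t-1}$ and $h_t$. For $1\le t<m$, either $h_t$ is a spoke and $u_t=u_{t+1}$, or $h_t$ is dual to an edge
joining $u_t$ and $u_{t+1}$. Also $u_1$ equals $p$ or is joined to it by a spoke, and likewise for $u_m$ and $q$. This gives a walk from $p$ to $q$, and deleting closed
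subwalks leaves a traverse. It has the required properties, since a vertex is the head of every link incident with it. This proves \ref{hex}.~\bbox

A {\em height function} is a map $\phi$ from the inner nodes to $\{1,2,\ldots\}\cup\{\infty\}$ such that
$$\phi(v)\le\phi(u)\le\phi(v)+1$$
whenever $u,v$ are inner and there is a directed inner path from $u$ to $v$. For an integer $n$, let $X_n^+$ be the set of inner nodes with $\phi\le n$. Let $X_n^-$ be
the set of inner nodes from which there is a directed inner path (possibly trivial) to an inner node with $\phi<n$. Thus $X_{n-1}^+\subseteq X_n^-\subseteq X_n^+$.

\begin{thm}\label{levels}
Let $\phi$ be a height function, with $\phi<n$ at every inner neighbour of $N$ and $\phi>n$ at every inner neighbour of $S$. Then \ref{hex} applies to $X_n^-$ and
to $X_n^+$. The traverse it gives is eastbound for $X_n^-$ and westbound for $X_n^+$, and in both cases $\phi=n$ throughout its shadow.
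\end{thm}
\Proof
The first statement follows from the inclusions above. Every link in $\partial X_n^-$ leaves $X_n^-$, and every link in $\partial X_n^+$ enters $X_n^+$. This determines the
directions of the edges of the traverses. The head of a link in $\partial X_n^-$ lies in $X_n^+\setminus X_n^-$, and so has $\phi=n$. A link in $\partial X_n^+$ has $\phi\le n$ at
its head and $\phi>n$ at its tail, so again its head has $\phi=n$. This proves \ref{levels}.~\bbox

The only consequence of wideness used in this section is that no link joins opposite sides. So both results remain true when the names of the four sides are rotated.

\section{Rows}

For an inner node $z$, let $f(z)$ be the least span of an inner walk from $N$ to $z$ (or $\infty$ if there is none). A hop extended forwards is still a hop, and so $f$
is a height function. The inner neighbours of $N$ have $f=1$, and those of $S$ have $f\ge k+2$.
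For $1\le i\le k$, taking $\phi=f$, put $X_i=X_{i+1}^-$ if $i$ is odd and $X_i=X_{i+1}^+$ if $i$ is even. Let $P_i$ be the traverse that \ref{levels} gives for $X_i$.
We call $P_1,\ldots,P_k$ the {\em rows}. Thus $P_i$ is eastbound for odd $i$ and westbound for even $i$, and $f=i+1$ on its shadow.

Grow a forest from $N$ in rounds, adding only inner nodes. Each round consists of two breadth-first searches from the set of nodes found so far, the first following links
backwards and the second following them forwards. The inner nodes found by the end of round $n$ form $X_n^+$, and for $n\ge 2$ those found by its halfway point form $X_n^-$.
If $v$ is an internal vertex of a row, its {\em tether} $T_v$ is the path of this forest from $N$ to $v$.

\begin{thm}\label{tether}
Let $v$ be an internal vertex of $P_i$. Then $T_v$ meets $P_i\cup\cdots\cup P_k$ only in the point $v$. For every inner node $z$ of $T_v$, the subpath of $T_v$ between $z$
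and $v$ has span at most $f(v)-f(z)+1$.
\end{thm}
\Proof
The links of $T_v$ added in any one round form a hop, and the subpath from $z$ to $v$ uses only rounds $f(z),\ldots,f(v)$. This proves the second statement.

Every node of $T_v$ other than $v$ lies in $N\cup X_i$. This is clear if $v\in X_i$. Otherwise $X_i=X_{i+1}^-$, and $v$ is the head of a link with tail in $X_i$, so the next
breadth-first search gives $v$ a parent in $N\cup X_i$. Let $j\ge i$. Since $X_i\subseteq X_j$, the tether uses no dual link in $\partial X_j$, and so crosses no edge of $P_j$.
An inner vertex $u\ne v$ of $T_v$ was found by a forward search, and its successor on $T_v$ by a backward search, hence in a later round. So $f(u)<f(v)$, and $u$ is not in $P_j$.
Finally, $T_v$ has no node in $W\cup E$. This proves \ref{tether}.~\bbox

A {\em jump} is a subpath of a row between two of its internal vertices, followed towards $W$, whatever the direction of its edges. By the {\em nodes} of a jump we mean the members
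of its shadow; they all have the same value of $f$. A {\em route} is a sequence of {\em moves}, each an inner hop or a jump, where each move after the first starts at the end of
its predecessor, and this junction is an inner node. Its {\em price} is the number of hops plus twice the number of jumps.

\begin{thm}\label{jumps}
Every route from $W$ to $E$ has price more than $6k$.
\end{thm}
\Proof
Choose a route $R$ from $W$ to $E$ of minimum price, and subject to that with as few jumps as possible. If it has no jump, the result follows since $\Delta$ is wide. So suppose that
it has a jump along $P_i$ from $y$ to $x$. Then $x\ne y$, and $x$ precedes $y$ as we follow $P_i$ from $W$. Let $A$ and $B$ be the parts of $R$ before and after this jump, with prices
$\alpha$ and $\beta$, so that $R$ has price $\alpha+\beta+2$. (See Figure~\ref{fig:jump}.) Recall that $f(x)=f(y)$, and write $\delta(z)=|f(z)-f(y)|$.

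\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9,>=stealth]
\draw (0,0) rectangle (9,3.6);
\node[above] at (4.5,3.6) {$N$};
\node[below] at (4.5,0) {$S$};
\node[left] at (0,1.8) {$W$};
\node[right] at (9,1.8) {$E$};
\draw[gray] (0,1.4)--(9,1.4);
\draw[dashed] (3.5,1.4)--(3.5,3.6);
\draw[dashed] (5.5,1.4)--(5.5,3.6);
\draw[thick] (0,.6) .. controls (3,.3) and (5.5,.3) .. (5.5,1.4);
\draw[thick] (3.5,1.4) .. controls (3.9,2.2) and (4.7,2.4) .. (5.5,2.5) .. controls (6.5,2.6) and (8,2.7) .. (9,2.7);
\draw[line width=2pt,->] (5.5,1.4)--(3.6,1.4);
\fill (3.5,1.4) circle (2pt) node[below] {$x$};
\fill (5.5,1.4) circle (2pt) node[above right] {$y$};
\fill (5.5,2.5) circle (2pt) node[above left] {$z$};
\node[left] at (3.5,3.1) {$T_x$};
\node[right] at (5.5,3.2) {$T_y$};
\node at (1.5,.8) {$A$};
\node at (7.8,2.95) {$B$};
\node at (8,1.1) {$P_i$};
\end{tikzpicture}
\caption{The jump from $y$ to $x$ can be avoided by following $T_y$ from $y$ to $z$.}\label{fig:jump}
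\end{figure}

\claim{1}{Let $z$ be an inner node. If $z$ is a node of $A$, there is a route from $W$ to $z$ of price at most $\alpha+1-\delta(z)$. If $z$ is a node of $T_y$, there is one of price at
most $\alpha+1+\delta(z)$. These routes have no more jumps than $A$. The same holds for routes from $z$ to $E$, with $B,T_x,\beta$ in place of $A,T_y,\alpha$.}

If $z$ is in $T_y$, follow $A$ and then $T_y$, and apply \ref{tether}. Now let $z$ be a node of a move $M$ of $A$. An inner hop between inner nodes changes $f$ by at most one, and a jump
does not change it. If $M$ is a hop, the later moves of $A$ therefore have total price at least $\delta(z)-1$; discard them, and stop $M$ at $z$. If $M$ is a jump, the later moves have total
price at least $\delta(z)$; discard them, stop $M$ at a vertex equal or adjacent to $z$, and add one hop to reach $z$. The argument for $B$ and $T_x$ is the same, with earlier moves in place
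of later ones. This proves (1).

\claim{2}{As subsets of $\Delta$, $A$ is disjoint from $B$, $A$ is disjoint from $T_x$, and $B$ is disjoint from $T_y$.}

If one of these three pairs meets, it has a common node $z$. (The only link that meets the interior of an edge $e$ is $e^*$, and the head of $e^*$ is a node of every jump that uses $e$.)
This node is inner, since the nodes of $A$, of $B$ and of the tethers that are not inner lie in $W$, $E$ and $N$ respectively. In each case (1) gives a route from $W$ through $z$ to $E$, of price
at most $\alpha+\beta+2$ and with fewer jumps than $R$, a contradiction. This proves (2).

\bigskip

By \ref{tether}, both tethers lie in the disc between $P_i$ and $N$. If they meet, then, being paths to the roots of a forest, they share just an initial segment. This segment avoids $A$ and $B$
by (2), and avoids $P_i$ by \ref{tether}, so we may replace it by two disjoint copies drawn side by side. In either case we obtain disjoint arcs $T_x',T_y'$ in that disc, still satisfying (2),
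from $x,y$ to points $x',y'$ of $C$ at or beside nodes of $N$. Since these arcs are disjoint and $x$ precedes $y$ on $P_i$, the start of $A$, the points $x'$ and $y'$, and the end of $B$ occur in this
order around $C$. But then $A\cup T_y'$ and $T_x'\cup B$ are disjoint curves in $\Delta$ whose ends alternate on $C$, which is impossible. This proves \ref{jumps}.~\bbox

\section{Columns}

\noindent{\bf Proof of \ref{wide}.}\ \
For an inner node $z$, let $g(z)$ be the least price of a route from $W$ to $z$ (or $\infty$ if there is none). Suppose there is a directed inner path from $u$ to $v$, where $u,v$ are distinct
inner nodes. Adding a hop shows that $g(u)\le g(v)+1$. Also $u$ is not a vertex, so every route to $u$ ends with a hop, and this hop can be extended to $v$; hence $g(v)\le g(u)$.
Thus $g$ is a height function. The inner neighbours of $W$ have $g=1$, and those of $E$ have $g\ge6k$ by \ref{jumps}.

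By \ref{levels} with the sides rotated, for $1\le j\le2k$ there is a traverse $Q_j$ between $S$ and $N$ with $g=3j-1$ on its shadow, whose edges are directed towards $N$ if $j\equiv1,2\pmod4$ and
towards $S$ otherwise. We call these the {\em columns}. Rows and columns are paths of the plane graph formed by the edges and spokes, and the ends of a row alternate on $C$ with those of a column.
So each row shares an internal vertex with each column.

\claim{1}{If $u$ is a vertex of $P_i\cap Q_j$ and $u'$ is a vertex of $P_i\cap Q_{j'}$, where $j<j'$, then $u$ precedes $u'$ as we follow $P_i$ from $W$.}

Otherwise there is a jump from $u$ to $u'$, and so $g(u')\le g(u)+2$. But $g(u')-g(u)=3(j'-j)\ge3$. This proves (1).

\bigskip

Distinct rows are disjoint except possibly at their ends, since they have different values of $f$; and the same holds for columns, using $g$. By \ref{tether}, $P_i$ lies between $N$ and $P_{i'}$ whenever
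$i<i'$. So, as we follow $Q_j$ from $N$ to $S$, the first row we meet is $P_1$, the last is $P_k$, and the index of the row changes by at most one at a time. Hence for each $i<k$ we follow some subpath
$R_{i,j}$ of $Q_j$ from $P_i$ to $P_{i+1}$ that has no internal vertex in any row.

Keep $R_{i,j}$ only when the diwall has a rung between $v_{i,j}$ and $v_{i+1,j}$. Each path kept is a directed path of $G$ with the direction of that rung. These paths are pairwise disjoint, because two
of them in the same column have their ends in four different rows and meet no row elsewhere. Represent $v_{i,j}$ by the end in $P_i$ of $R_{i-1,j}$ or $R_{i,j}$, if one of them was kept (at most one was),
and otherwise by any vertex of $P_i\cap Q_j$. By (1), the representatives of $v_{i,1},\ldots,v_{i,2k}$ are in order on $P_i$. The subpaths of the rows between the representatives, together with the paths kept,
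form a subdivision of the $k\times k$ diwall. This proves \ref{wide}.~\bbox

\section{The carving}

Let $\ell=14k+4$. A {\em chord} of a disc bounded by a cycle $C$ of $H$ is an inner path joining two distinct nodes of $C$. It splits the disc into two discs, each bounded by a cycle of $H$.

\begin{thm}\label{split}
Let $C$ be a cycle of $H$ with $s(C)\le\ell$, bounding a disc $\Delta$ that is not wide and contains more than one triangle. Then some chord splits $\Delta$ into two discs whose boundaries each have at most
$\ell$ sinks.
\end{thm}
\Proof
Suppose first that $s(C)<\ell$, and take a triangle in $\Delta$ that has a link in $C$. If its third node is inner, its other two links form a chord. If not, one of those links is a chord, because $\Delta$ is not
a triangle. This chord has at most three nodes, so each new boundary has at most $2s(C)+3$ sinks and sources in total, and hence at most $s(C)+1\le\ell$ sinks.

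Now suppose that $s(C)=\ell$. The sinks cut $C$ into $\ell$ hops. Group them into four paths $C_N,C_E,C_S,C_W$, in clockwise order, consisting of $6k$, $k+2$, $6k$ and $k+2$ hops respectively. Let $N,E,S,W$ be the
node sets of these paths, each without its last node. Since $\Delta$ is not wide, there is an inner walk, and hence a chord, either between $N$ and $S$ with span at most $k+2$, or between $W$ and $E$ with span at
most $6k$. In the first case, each new boundary omits all the links of $C_E$ or all those of $C_W$, and so can be cut into at most $\ell-(k+2)+(k+2)=\ell$ hops. In the second, each omits all the links of $C_N$ or all
those of $C_S$, and so can be cut into at most $\ell-6k+6k=\ell$ hops. This proves \ref{split}.~\bbox

We can now prove \ref{main}, in the following form.

\begin{thm}\label{main2}
If $G$ does not embed the $k\times k$ diwall, then its dart-width is at most $28k+8$.
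\end{thm}
\Proof
By \ref{wide}, no disc is wide. Choose a triangle $D$; its boundary has one sink. Starting with the closure of the complement of $D$, split discs by \ref{split} until all the pieces are triangles. The discs that occur
form a rooted binary tree, whose leaves are the triangles other than $D$. Attach $D$ to the root as one more leaf. The result is a carving of the darts, in which every partition is given by a cycle of $H$ with at most
$\ell$ sinks. By \ref{cost}, each of these cycles is a good curve of cost at most $2\ell=28k+8$. This proves \ref{main2}.~\bbox

\section{Remarks}

The statements about excluded minors in~\cite[Section 10]{CS} are drawn from \ref{old}, and so can equally be drawn from \ref{main}. We have not reproved the first stage~\cite[3.1]{CS} of the original argument, which
concerns a different width parameter and is not needed here.

The bound in \ref{main} is best possible up to a constant factor. Replace each edge of the undirected $k\times k$ grid by a bundle of $k+1$ parallel edges, alternating in direction. The result has only $k^2$ vertices, so it does
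not embed the $k\times k$ diwall. Suppose it has a carving whose curves all have cost less than $k$, and choose one dart from each bundle. The grid has branch-width $k$~\cite{GM10}, so for one of these curves $F$ there are at
least $k$ vertices each incident with two bundles whose chosen darts are on opposite sides of $F$. If $F$ crossed an edge of a bundle without containing either end, it would cross the whole bundle and have cost at least $k$.
So each of those $k$ vertices is on $F$ or adjacent to a vertex on $F$, and $F$ has cost at least $k/5$. Thus the dart-width is at least $k/5$.

\end{document}
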